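\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\tX}{\widetilde X}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Uniform and quantitative quantum ergodicity for pseudo-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a manifold with cusps and ergodic geodesic flow, we determine the truncation heights for which the pseudo-Laplacian is quantum ergodic in frequency windows of fixed length. In negative curvature we prove a Gaussian tail bound, which gives logarithmic decay of the variance and a power saving on the number of exceptional eigenfunctions. We also show that ergodicity alone does not imply quantum unique ergodicity.
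\end{abstract}
\maketitle

On a closed Riemannian manifold with ergodic geodesic flow, most Laplace eigenfunctions equidistribute in phase space. This is the quantum ergodicity theorem of Shnirelman \cite{Sh}, Zelditch \cite{Ze1} and Colin de Verdi\`ere \cite{CdV2}. It remains true in frequency windows of fixed length, by Helffer--Martinez--Robert \cite{HMR}. In negative curvature it is quantitative. The variance at frequency $\lambda$ is $\OO(1/\log\lambda)$, by Zelditch \cite{Ze3} and Schubert \cite{Sc}. The proportion of eigenfunctions which deviate by a fixed amount decays like a power of $\lambda$, by Anantharaman--Rivi\`ere \cite{AR}.

Cusps create continuous spectrum. One may then include the Eisenstein series in the statement. Zelditch \cite{Ze2} did this for hyperbolic surfaces, with a logarithmic saving in some cases, and Bonthonneau--Zelditch \cite{BZ} did it, without a rate, in variable curvature and any dimension. On the modular surface arithmetic methods give much more \cite{LS,Ja,Li,So}. Escape of mass on finite-area hyperbolic surfaces is the subject of recent work of Cohen--Li--Tao \cite{CLT}.

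One may instead remove the continuous spectrum by cutting off the zero Fourier mode at a height $c$ in the cusps. This gives the \emph{pseudo-Laplacian} $\Delta_c$ of Colin de Verdi\`ere \cite{CdV1}. Answering a question of Zelditch, Studnia \cite{St} proved quantum ergodicity for $\Delta_c$ on surfaces with hyperbolic cusps and ergodic geodesic flow. In that theorem $c$ is fixed, the average is over all frequencies up to $\lambda$, and there is no rate.

Here we let $X$ be a manifold with cusps of any dimension $d+1\geq2$ (see Section \ref{notations}), and we allow all heights $c\geq c_*$, where $c_*>0$ is fixed arbitrarily. Let $u_j$ be the elements of an orthonormal eigenbasis of $\Delta_c$ with eigenvalues $d^2/4+\lambda_j^2$, $\lambda_j>0$. Each $u_j$ has a microlocal lift $\mu_j$, defined in Section \ref{lifts}. It is a probability measure on $S^*X$, and for every symbol $a\in S^0(T^*X)$ compactly supported in space it satisfies, uniformly in $c$,
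\begin{equation}\label{link}
\langle\Op_{1/\lambda_j}(a)u_j,u_j\rangle=\mu_j(a|_{S^*X})+\OO(\lambda_j^{-1/2}).
\end{equation}
We write $\bar a$ for the mean of $a$ with respect to the Liouville probability measure $\mu$, and
\[
J(\lambda,\delta)=\{j:\lambda\leq\lambda_j\leq\lambda+\delta\},\qquad
\Var(a,J)=\frac1{|J|}\sum_{j\in J}|\mu_j(a)-\bar a|^2 .
\]

\begin{thm}\label{ergodic}
Assume that the geodesic flow of $X$ is ergodic. Fix $\delta\in(0,1]$ and let $c=c(\lambda)\geq c_*$. Then
\[
\Var(a,J(\lambda,\delta))\longrightarrow0\quad\text{as }\lambda\to\infty
\]
for every bounded continuous $a$ on $S^*X$ if and only if $c(\lambda)=o(\lambda^d)$.
\end{thm}

For $d=1$ and $c$ fixed, summing over the windows and using \eqref{link} gives the theorem of \cite{St}. Our second result is quantitative. It applies in particular to every non-compact hyperbolic manifold of finite volume.

\begin{thm}\label{gauss}
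Assume that $X$ has negative sectional curvature and hyperbolic cusps. There are $C,\gamma>0$, depending only on $X$ and $c_*$, such that for $\|a\|_{\Lip}\leq1$, $c\geq c_*$, $\lambda\geq C$ and $\eps>0$,
\begin{equation}\label{tail}
\big|\{j\in J(\lambda,1):|\mu_j(a)-\bar a|\geq\eps\}\big|\leq C\lambda^{d-\gamma\eps^2}+\frac{Cc}{\eps}.
\end{equation}
Consequently, every non-empty subset $J\subset J(\lambda,1)$ satisfies
\begin{equation}\label{sparse}
\Var(a,J)\leq C\,\frac{1+\log_+(\lambda^d/|J|)}{\log\lambda}+\frac{Cc}{|J|}.
\end{equation}
In particular, for fixed $c$ and $C/\log\lambda\leq\delta\leq1$,
\begin{equation}\label{rate}
\Var(a,J(\lambda,\delta))=\OO\Big(\frac1{\delta\log\lambda}\Big).
\end{equation}
\end{thm}

Thus, for fixed $c$, quantum ergodicity holds within any family of $\lambda^{d-o(1)}$ eigenfunctions chosen in a unit window. It is natural to ask whether the averaging can be removed altogether. Under the hypotheses of Theorem \ref{ergodic}, or those of \cite{St}, it cannot.

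\begin{thm}\label{notque}
There are a surface $X$ with one hyperbolic cusp, non-positive curvature and ergodic geodesic flow, and an orthonormal sequence of functions on $X$, each an eigenfunction of $\Delta_c$ for every $c$, whose microlocal lifts do not converge to $\mu$.
\end{thm}

We do not settle quantum unique ergodicity in negative curvature. Nor do we claim that the rate \eqref{rate} is optimal: it matches the rate known for closed manifolds.

The proofs of Theorems \ref{ergodic} and \ref{gauss} have three steps.

\noindent 1) Bessel's inequality shows that each low Fourier mode carries a bounded total amplitude in a unit window. This sharpens an estimate of \cite{St} on the zero mode. It makes the singularity at height $c$ negligible, and it controls the mass high in the cusps.

\noindent 2) We prove a Weyl bound and an approximate flow invariance for the $\mu_j$. In hyperbolic cusps the constants grow at most exponentially with the height, so we can propagate for a time proportional to $\log\lambda$.

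\noindent 3) We prove a Gaussian concentration inequality for the geodesic flow. We transfer it to the eigenfunctions by Jensen's inequality, as \cite{AR} do with Kifer's large deviation bound on closed manifolds.

Theorem \ref{notque} adapts the argument of Hassell and Hassell--Hillairet \cite{Ha}. The ergodicity of the example is proved in the appendix.

\section{Preliminaries}

\subsection{Notations}\label{notations}
A \emph{manifold with cusps} is a connected complete Riemannian manifold $X$ of dimension $n=d+1\geq2$ which is the union of a compact manifold with boundary and of
\[
(0,\infty)_r\times N,\qquad\text{with metric }dr^2+e^{-2r}g_N.
\]
Here $(N,g_N)$ is closed, non-empty and possibly disconnected. The cusps are \emph{hyperbolic} if $g_N$ is flat. We extend $r$ to a smooth function on $X$, non-positive on the compact part.

The geodesic flow on $S^*X$ is $\Phi^t$, its generator is $H$, and $\pi:S^*X\to X$ is the projection. The $C^\ell$ and Lipschitz norms on $S^*X$ refer to the Sasaki metric and include the supremum norm, and $\ell$ denotes a sufficiently large integer. The constants $C,K$ may change from line to line, but never depend on $c$ or $\lambda$. The parameter $\lambda$ is always large. When it is an integer we put
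\[
W_\lambda=\{j:\lambda-1<\lambda_j\leq\lambda\},\qquad h=1/\lambda.
\]
Every set $J(\lambda,1)$ is covered by two such windows.

\subsection{The pseudo-Laplacian}
Let $(e_k)$ be an orthonormal basis of $L^2(N)$ with $\Delta_Ne_k=\kappa_k^2e_k$, $\kappa_k\geq0$. In the cusps we expand $u=e^{dr/2}\sum_kv_k(r)e_k$. The squared norm of $u$ there is $\sum_k\int_0^\infty|v_k|^2dr$, and $\Delta-d^2/4$ acts on $v_k$ as $-\partial_r^2+\kappa_k^2e^{2r}$. The \emph{zero modes} are the finitely many $v_k$ with $\kappa_k=0$.

\begin{defi}
Let $L^2_c$ be the space of functions in $L^2(X)$ whose zero modes vanish for $r\geq c$. The operator $\Delta_c$ is the self-adjoint operator on $L^2_c$ associated with the form $\int_X|\nabla u|^2$ on $H^1(X)\cap L^2_c$.
\end{defi}

Its resolvent is compact \cite{CdV1,Mu}. The function $u_j$ solves $\Delta u=(d^2/4+\lambda_j^2)u$ in $\{r<c\}$, and its modes $v_{jk}$ satisfy
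\begin{align}
-v_{jk}''+\kappa_k^2e^{2r}v_{jk}&=\lambda_j^2v_{jk}\quad\text{on }(0,\infty)&&\text{if }\kappa_k>0,\label{ode}\\
v_{jk}(r)&=\alpha_{jk}\one_{r<c}\sin\big(\lambda_j(r-c)\big)&&\text{if }\kappa_k=0.\label{zero}
\end{align}
As in \cite{CdV1}, deleting the factor $\one_{r<c}$ in \eqref{zero} produces a smooth solution $\tilde u_j$ of the eigenvalue equation on all of $X$. We set $z_j=\tilde u_j-u_j$.

\subsection{Microlocal lifts}\label{lifts}
We use a wave packet transform of C\'ordoba--Fefferman type \cite{CF}. Fix a real radial $g\in C_c^\infty(\R^n)$, supported in the unit ball, with $\|g\|_{L^2}=1$. On any complete $n$-manifold, for $0<h\leq1$, let
\begin{align*}
\mathcal T_hu(x,\xi)&=(2\pi h)^{-n/2}h^{-n/4}\int_{T_xX}e^{-i\xi(w)/h}g(w/\sqrt h)\,u(\exp_xw)\,dw,\\
\mu_{u,h}(a)&=\int_{T^*X}a(x,\xi/|\xi|)\,|\mathcal T_hu|^2\,dx\,d\xi.
\end{align*}
We define $\mu_j=\mu_{u_j,1/\lambda}$ for $j\in W_\lambda$.

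By Plancherel's theorem,
\[
\int|\mathcal T_hu(x,\xi)|^2d\xi=h^{-n/2}\int g(w/\sqrt h)^2|u(\exp_xw)|^2dw.
\]
The geodesic flow on $TX$ preserves $dx\,dw$ and $|w|$. Hence $\mu_{u,h}$ has total mass $\|u\|^2$, and its mass above a set $E\subset X$ is at most the integral of $|u|^2$ over the $\sqrt h$-neighbourhood of $E$. Note also that $\mathcal T_h$ commutes with pull-back by local isometries.

We refer to \cite{Zw} for the semiclassical calculus and the Sobolev spaces $H_h^s$.

\begin{lem}\label{compare}
Let $Y$ be a closed manifold. For $a\in S^0(T^*Y)$, $v\in L^2(Y)$ and $h$ small,
\[
|\langle\Op_h(a)v,v\rangle-\mu_{v,h}(a|_{S^*Y})|\leq C_a\big(h^{1/2}\|v\|+\|(h^2\Delta-1)v\|_{H_h^{-2}}\big)\|v\|,
\]
where $C_a$ is a continuous seminorm of $a$.
\end{lem}

\begin{proof}
Write the kernel of $\mathcal T_h^*a\mathcal T_h$ at $(y,y')$ in a chart. Its phase is $\xi(\exp_x^{-1}y-\exp_x^{-1}y')=\xi\cdot G(y-y')$, where $G=G(x,y,y')$ is smooth and $G(x,x,x)=I$. Substitute $\eta=G^{T}\xi$ and $x=y'+\sqrt h\,z$, and integrate in $z$. The kernel becomes
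\[
(2\pi h)^{-n}\int e^{i(y-y')\cdot\eta/h}\,Q(y',s,\eta,\sqrt h)\,d\eta,\qquad s=\frac{y-y'}{\sqrt h},
\]
where $Q$ has bounded derivatives and $Q(y',0,\eta,0)=a(y',\eta)$. By Taylor's formula, $Q=a+\sqrt h\,Q_0+s\cdot Q_1$. An integration by parts replaces $s$ by $i\sqrt h\,\partial_\eta$. After rescaling $y,y',\eta$ by $\sqrt h$, the Calder\'on--Vaillancourt theorem gives
\[
\mathcal T_h^*a\mathcal T_h=\Op_h(a)+\OO_{L^2\to L^2}(h^{1/2}).
\]
If $q\in S^0$ vanishes on $S^*Y$, then $q=q_1(|\xi|^2-1)$ with $q_1\in S^{-2}$. So $\int q|\mathcal T_hv|^2$ obeys the bound in the statement. Take $\psi\in C_c^\infty((0,\infty);[0,1])$ with $\psi(1)=1$. We conclude by applying this remark to $q=a-\psi(|\xi|)a(x,\xi/|\xi|)$ and to $q=1-\psi(|\xi|)\geq0$.
\end{proof}

\section{Estimates on the low Fourier modes}

For $\omega>0$ and $\kappa\geq0$, put
\[
q_\omega=(\omega^2-\kappa^2e^{2r})^{1/2},\qquad \varphi_\omega(r)=\int_0^rq_\omega,\qquad w_\omega^\pm=(\omega/q_\omega)^{1/2}e^{\pm i\varphi_\omega}.
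\]
Where $\kappa e^r\leq\omega/2$, the function $q_\omega/\omega$ is bounded below and has bounded derivatives. Direct differentiation gives there
\begin{equation}\label{wkb}
(-\partial_r^2+\kappa^2e^{2r}-\omega^2)w_\omega^\pm=\OO(1).
\end{equation}
We measure the size of a mode by its energy
\[
\mathcal E_{jk}(r)=|v_{jk}'(r)|^2+(\lambda_j^2-\kappa_k^2e^{2r})|v_{jk}(r)|^2 .
\]

\begin{lem}\label{modes}
If $\kappa_k\leq\lambda/10$, then $\sum_{j\in W_\lambda}\mathcal E_{jk}(0)\leq C\lambda^2$.
\end{lem}

\begin{proof}
We work on $I=(0,\min(c_*,1/4))$ with $\kappa=\kappa_k$. The Wronskian of $w^\pm_{\lambda_j}$ has modulus $2\lambda_j$. By \eqref{wkb} and variation of constants there is $A_j=(A_j^+,A_j^-)\in\mathbb C^2$ such that
\[
v_{jk}=A_j^+w^+_{\lambda_j}+A_j^-w^-_{\lambda_j}+\OO(\lambda^{-1}|A_j|)\ \text{ on }I,\qquad \mathcal E_{jk}(0)\leq C\lambda^2|A_j|^2 .
\]
Fix a non-zero $\chi\geq0$ in $C_c^\infty(I)$. On $I$ we have $|q_{\lambda_j}-q_\lambda|\leq2$, so $|\varphi_{\lambda_j}-\varphi_\lambda|\leq1/2$. Therefore $|\int\chi w^\pm_{\lambda_j}e^{\mp i\varphi_\lambda}|\geq1/C$, while an integration by parts gives $\int\chi w^\mp_{\lambda_j}e^{\mp i\varphi_\lambda}=\OO(\lambda^{-1})$. It follows that
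\[
|A_j|^2\leq C\sum_\pm\big|\langle u_j,\,e^{dr/2}\chi e^{\pm i\varphi_\lambda}e_k\rangle\big|^2 .
\]
The two test functions have bounded norm and do not depend on $j$. Bessel's inequality concludes the proof.
\end{proof}

\begin{cor}\label{kink}
If $\kappa_k=0$, then $\sum_{j\in W_\lambda}|\alpha_{jk}|^2\leq C$. Hence for $R\geq1$,
\[
\sum_{j\in W_\lambda}\|z_j\|^2_{L^2(r\leq R)}\leq CR.
\]
Moreover \eqref{link} holds.
\end{cor}

\begin{proof}
The first two claims follow from $\mathcal E_{jk}(0)=\lambda_j^2|\alpha_{jk}|^2$.

By \eqref{zero}, the restriction of $(\Delta-d^2/4-\lambda_j^2)u_j$ to a fixed compact set is a measure on $\{r=c\}$ with density $\OO(\lambda)$. By the trace inequality its $H_h^{-2}$ norm is $\OO(\lambda h^{-1/2})$. So $\|(h^2\Delta-1)(\chi u_j)\|_{H_h^{-2}}=\OO(h^{1/2})$ for $\chi\in C_c^\infty(X)$. Embed a neighbourhood of the support of $\chi$ isometrically in a closed manifold and apply Lemma \ref{compare}. This gives \eqref{link}, since $\Op_{1/\lambda_j}(a)=\Op_h(a)+\OO(h)$.
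\end{proof}

\section{Weyl bound and flow invariance}

The goal of this section is Proposition \ref{global}. We first prove a local version of it for exact solutions.

\subsection{Families of local solutions}
Let $Y$ be a closed $n$-manifold, with orthonormal eigenbasis $(\phi_i)$ and eigenvalues $\tau_i^2$. We recall the smoothed local Weyl law \cite{DG,HMR}. The number of $\tau_i$ in $[\tau,\tau+1]$ is $\OO(1+\tau^d)$. If $\rho$ is a Schwartz function whose Fourier transform is supported close enough to $0$, and $q$ is smooth and supported in a fixed compact subset of $T^*Y$, then
\begin{equation}\label{weyl}
\sum_i\rho(\tau_i-\lambda)\langle\Op_h(q)\phi_i,\phi_i\rangle=C_\rho\lambda^d\int_{S^*Y}q+\OO(\lambda^{d-1}\|q\|_{C^\ell}).
\end{equation}

\begin{lem}\label{local}
Let $\Omega\subset Y$ be open and let $\mathcal K\subset\Omega$ be compact. Let $(v_j)$ be a finite family in $L^2(\Omega)$ with $\Delta v_j=\omega_j^2v_j$, $|\omega_j-\lambda|\leq2$, and
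\[
\sum_j|\langle v_j,f\rangle|^2\leq M\|f\|^2\quad\text{for all }f\in L^2(\Omega).
\]
Then $\sum_j\|v_j\|^2_{L^2(\mathcal K)}\leq CM\lambda^d$, and for $b\in C^\infty(S^*Y)$ supported above $\mathcal K$,
\begin{align*}
\sum_j\mu_{v_j,h}(b)&\leq CM\lambda^d\Big(\int_{S^*Y}b+\lambda^{-1/2}\|b\|_{C^\ell}\Big)\quad\text{if }b\geq0,\\
\sum_j|\mu_{v_j,h}(Hb)|&\leq CM\lambda^{d-1/2}\|b\|_{C^\ell}.
\end{align*}
The constant and the lower threshold for $\lambda$ depend only on $(Y,\Omega,\mathcal K)$.
\end{lem}

\begin{proof}
Extend $v_j$ by zero, and let $\mathcal K'\subset\Omega$ be a compact neighbourhood of $\mathcal K$. Choose a real even Schwartz function $\rho$, with $\rho\geq2$ on $[-2,2]$ and $\hat\rho$ supported very close to $0$. Put $F(\tau)=\rho(\tau-\lambda)+\rho(\tau+\lambda)$, so that $F(\omega_j)\geq1$. By finite propagation speed, $\cos(t\sqrt\Delta)v_j=\cos(t\omega_j)v_j$ on $\mathcal K'$ for small $t$. Hence $F(\sqrt\Delta)v_j=F(\omega_j)v_j$ on $\mathcal K'$.

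Let $A\geq0$ be a bounded operator such that $\langle Av,v\rangle$ depends only on $v|_{\mathcal K'}$. Then
\[
\sum_j\langle Av_j,v_j\rangle\leq\sum_j\|A^{1/2}F(\sqrt\Delta)v_j\|^2\leq M\|A^{1/2}F(\sqrt\Delta)\|_{\rm HS}^2=M\sum_iF(\tau_i)^2\langle A\phi_i,\phi_i\rangle .
\]
The choice $A=\one_{\mathcal K'}$ gives the first claim, even for $\mathcal K'$.

For the second claim define $A$ by $\langle Av,v\rangle=\mu_{v,h}(b)$, and let $q=\psi(|\xi|)b(x,\xi/|\xi|)$, with $\psi$ as in Lemma \ref{compare}. That lemma gives
\[
\langle A\phi_i,\phi_i\rangle=\langle\Op_h(q)\phi_i,\phi_i\rangle+\OO\big((h^{1/2}+h|\tau_i-\lambda|)\|b\|_{C^\ell}\big).
\]
The terms involving $\rho(\tau_i+\lambda)$ are negligible, and we apply \eqref{weyl} to $\rho^2$.

For the last claim, quantize $q$ so that the kernel of $\Op_h(q)$ is supported in the interior of $\mathcal K'\times\mathcal K'$. Then $\langle[\Delta,\Op_h(q)]v_j,v_j\rangle=0$. The principal symbol of $\frac ih[h^2\Delta,\Op_h(q)]$ equals $2Hb$ on $S^*Y$. Lemma \ref{compare}, applied to a cutoff of $v_j$, therefore gives
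\[
|\mu_{v_j,h}(Hb)|\leq Ch^{1/2}\|b\|_{C^\ell}\|v_j\|^2_{L^2(\mathcal K')}.
\]
We sum this using the first claim.
\end{proof}

\subsection{Application to the pseudo-Laplacian}

\begin{prop}\label{global}
Let $R\geq1$ and $\lambda\geq\lambda_0(R)$. Then $\sum_{j\in W_\lambda}\|u_j\|^2_{L^2(r\leq R)}\leq C_R\lambda^d$, and for $b\in C^\infty(S^*X)$ supported in $\{r\leq R\}$,
\begin{align}
\sum_{j\in W_\lambda}\mu_j(b)&\leq C_R\lambda^d\big(\bar b+\lambda^{-1/2}\|b\|_{C^\ell}\big)\quad\text{if }b\geq0,\label{density}\\
\sum_{j\in W_\lambda}|\mu_j(Hb)|&\leq C_R\lambda^{d-1/2}\|b\|_{C^\ell}.\label{invariance}
\end{align}
If the cusps are hyperbolic, we can take $C_R=Ce^{KR}$ and $\lambda_0$ independent of $R$.
\end{prop}

\begin{proof}
We begin with $\tilde u_j$ in place of $u_j$. By orthonormality and Corollary \ref{kink}, the $\tilde u_j$ satisfy the hypotheses of Lemma \ref{local} on $\Omega=\{r<R+3\}$ with $M=CR$. As $\Omega$ embeds isometrically in a closed manifold, the three bounds follow.

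Suppose that the cusps are hyperbolic. We then use this argument only for the part of $b$ in $\{r\leq3\}$. On $\{1\leq r\leq R+3\}$ the injectivity radius is at least $e^{-R}/C$. Cover $\{2\leq r\leq R\}$ by $\OO(e^{nR})$ embedded balls of radius comparable to $e^{-R}$ and less than $1/2$. Take a subordinate partition of unity with $C^\ell$ norms $\OO(e^{\ell R})$. For each ball there is a local isometry $\iota$ from the unit ball $\Omega$ of $\mathbb H^n$ to $X$, sending centre to centre, and its fibres have $\OO(e^{nR})$ points. The family $\iota^*\tilde u_j$ thus satisfies the hypotheses of Lemma \ref{local} with $M=CRe^{nR}$. We take for $\mathcal K$ the closed ball of radius $1/2$ and lift each piece of $b$ to the central sheet. The triple $(Y,\Omega,\mathcal K)$ is now independent of the ball and of $R$, so summing gives $C_R=Ce^{KR}$.

It remains to return to $u_j=\tilde u_j-z_j$. The first bound follows from Corollary \ref{kink}. If $f$ is bounded and supported in $\{r\leq R\}$, then, with norms taken on $\{r\leq R+1\}$,
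\[
\sum_j|\mu_j(f)-\mu_{\tilde u_j,h}(f)|\leq\|f\|_\infty\sum_j\big(2\|\tilde u_j\|\,\|z_j\|+\|z_j\|^2\big)\leq C_R\lambda^{d/2}\|f\|_\infty .
\]
Since $d/2\leq d-1/2$, this is absorbed in \eqref{density} and \eqref{invariance}.
\end{proof}

\section{Analysis in the cusps}

\subsection{Upper bounds}

\begin{prop}\label{upper}
We have $|W_\lambda|\leq C(\lambda^d+c)$. If $c\leq\lambda^d$, then for $R\leq R'\leq\infty$,
\[
\sum_{j\in W_\lambda}\mu_j(R\leq r\leq R')\leq C\lambda^de^{-R/3}+C\min(c,R'-R+1).
\]
\end{prop}

\begin{proof}
Let $R\geq0$ and $\Lambda=\lambda e^{-R/2}/10$. We split the $L^2$ mass in $\{R\leq r\leq R'\}$ into three parts.

The zero modes contribute at most $C\min(c,R'-R)$ in total, by Corollary \ref{kink}.

For the modes with $\kappa_k>\Lambda$ we use
\[
\sum_k\kappa_k^2\int_0^\infty e^{2r}|v_{jk}|^2dr\leq\|\nabla u_j\|^2\leq2\lambda^2.
\]
So they contribute at most $200e^{-R}$ for each $j$.

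Now let $0<\kappa_k\leq\Lambda$. By \eqref{ode}, $\mathcal E_{jk}'=-2\kappa_k^2e^{2r}|v_{jk}|^2$. Also $\mathcal E_{jk}$ is integrable, because $u_j\in H^1$. Hence it decreases to $0$. Let $r_k=\log(\lambda/(2\kappa_k))$. For $0\leq r\leq r_k$ we have $\lambda_j^2-\kappa_k^2e^{2r}\geq\lambda^2/2$, so $|v_{jk}(r)|^2\leq2\lambda^{-2}\mathcal E_{jk}(0)$. Beyond $r_k$,
\[
\int_{r_k}^\infty|v_{jk}|^2dr\leq4\lambda^{-2}\int_0^\infty\kappa_k^2e^{2r}|v_{jk}|^2dr=2\lambda^{-2}\mathcal E_{jk}(0).
\]
Lemma \ref{modes} then gives $\sum_j\|v_{jk}\|^2_{L^2(0,\infty)}\leq C(1+r_k)$. For every $s>0$ there are at most $Cs^d$ indices with $0<\kappa_k\leq s$. A dyadic summation bounds the contribution of these modes by $C\Lambda^d(1+R)\leq C\lambda^de^{-R/3}$.

Altogether,
\begin{equation}\label{mass}
\sum_{j\in W_\lambda}\|u_j\|^2_{L^2(R\leq r\leq R')}\leq C\lambda^de^{-R/3}+C\min(c,R'-R)+200e^{-R}|W_\lambda|.
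\end{equation}
Take $R=\log400$ and $R'=\infty$, and add the first bound of Proposition \ref{global}. This gives $|W_\lambda|\leq C(\lambda^d+c)+|W_\lambda|/2$, which is the first claim. The second claim follows from it when $R\leq2$. When $R>2$ it follows from \eqref{mass} on $[R-1,R'+1]$.
\end{proof}

\subsection{Lower bounds}
The cusps carry long quasimodes. They provide eigenvalues in short windows without any dynamical assumption.

\begin{prop}\label{lower}
For $C/\log\lambda\leq\delta\leq1$ and $R\geq0$,
\[
|J(\lambda,\delta)|\geq\lambda^de^{-C/\delta},\qquad
\sum_{j\in J(\lambda,\delta)}\|u_j\|^2_{L^2(r>R)}\geq\frac{\delta(c-R)}C-1 .
\]
\end{prop}

\begin{proof}
Let $\omega=\lambda+\delta/2$ and $L=C_0/\delta$ with $C_0$ large. We may assume $L\leq\frac12\log\lambda$. Fix a non-zero $\chi\in C_c^\infty(0,1)$ and an index $k_0$ with $\kappa_{k_0}=0$. Consider the two orthogonal families
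\begin{align*}
&e^{dr/2}\chi(r/L)\,w_\omega^+e_k,&&0<\kappa=\kappa_k\leq\omega e^{-L}/2,\\
&e^{dr/2}\chi\big((r-R)/L-m\big)e^{i\omega r}e_{k_0},&&m\in\Z,\ \ 0\leq m\leq(c-R)/L-1 .
\end{align*}
Each member $f$ lies in the domain of $\Delta_c$, and $\Delta_cf=\Delta f$. By \eqref{wkb},
\[
\|(\Delta_c-d^2/4-\omega^2)f\|\leq C(\lambda/L+1)\|f\|\leq\tfrac12\delta\lambda\|f\|.
\]
The eigenvalues not indexed by $J(\lambda,\delta)$ are at distance at least $\delta\lambda$ from $d^2/4+\omega^2$. Hence $\sum_{j\in J(\lambda,\delta)}|\langle u_j,f\rangle|^2\geq\frac34\|f\|^2$. Normalize the members of either family, sum over them, and use Bessel's inequality. By Weyl's law on $N$, the first family has at least $(\lambda e^{-L})^d/C$ members. The second is supported in $\{r>R\}$. Both bounds follow.
\end{proof}

\section{Concentration for the geodesic flow}

In this section $X$ is negatively curved with hyperbolic cusps. For a function $a$ on $S^*X$ we write $S_T=\int_0^Ta\circ\Phi^t\,dt$. We shall prove the following inequality.

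\begin{prop}\label{classical}
There are $C,\theta_0>0$ such that, if $a$ is real, $\|a\|_{\Lip}\leq1$ and $\bar a=0$, then
\[
\int_{S^*X}e^{\theta S_T}d\mu\leq e^{C\theta^2T}\qquad\text{for }T\geq0,\ |\theta|\leq\theta_0 .
\]
\end{prop}

Inequalities of this kind are known for maps modelled by Young towers \cite{CG}. We argue directly, by solving a Poisson equation for a random walk on the weak stable leaves. The tools are a Doeblin--Fortet inequality and a drift inequality for the height, in the manner of Eskin--Margulis--Mozes \cite{EMM}.

\subsection{The boundary at infinity}
The universal cover $\tX$ has curvature at most $-\varkappa^2<0$, and its curvature tensor has bounded derivatives. We identify vectors with covectors, and write $(x,\zeta)$ for the unit vector at $x$ pointing to $\zeta\in\partial\tX$. The Busemann function $B_\zeta$ is convex, with gradient $-(x,\zeta)$ and bounded Hessian. Up to a constant, $d\mu=dx\,d\sigma_x(\zeta)$, where $\sigma_x$ is the visual probability measure.

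We use the visual distances $d_x(\zeta,\zeta')=e^{-\varkappa(\zeta|\zeta')_x}$ of Bourdon \cite{Bo}, where $(\cdot|\cdot)_x$ is the Gromov product. They satisfy $\sin(\angle_x(\zeta,\zeta')/2)\leq d_x(\zeta,\zeta')\leq1$ and
\[
d_y(\zeta,\zeta')=d_x(\zeta,\zeta')\exp\Big(-\frac\varkappa2\big(B_\zeta(y)-B_\zeta(x)+B_{\zeta'}(y)-B_{\zeta'}(x)\big)\Big).
\]
Let $y=\pi\Phi^{-L}(x,\zeta)$ with $L>0$, and let $d_x(\zeta,\zeta')\leq1/2$. The angle $\angle_x(\zeta,\zeta')$ is acute, so $B_{\zeta'}(y)\geq B_{\zeta'}(x)$ by convexity. Therefore
\begin{equation}\label{contract}
d_y(\zeta,\zeta')\leq e^{-\varkappa L/2}d_x(\zeta,\zeta').
\end{equation}

The next lemma is a form of the absolute continuity of the stable foliation; compare \cite[Chapter 7]{PPS}. We recall the argument to show that the bounds are uniform.

\begin{lem}\label{rn}
The measures $\sigma_x$ are equivalent. There is $\alpha\in(0,1)$ such that, for $d(x,y)\leq1$, the density $\rho_{xy}=d\sigma_y/d\sigma_x$ satisfies
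\[
|\log\rho_{xy}|\leq C,\qquad|\log\rho_{xy}(\zeta)-\log\rho_{xy}(\zeta')|\leq Cd_x(\zeta,\zeta')^\alpha .
\]
\end{lem}

\begin{proof}
Let $\Theta(x,z)$ be the volume density at $z$ in polar coordinates centred at $x$. The radial derivative of $\log\Theta$ is the trace of the second fundamental form $U$ of the spheres. This form solves the Riccati equation $U'+U^2+\mathcal R=0$, where $\mathcal R$ is the curvature operator, and $\varkappa\leq U\leq C$ for radii at least $1$. Subtract the equations along two geodesics at distance $D(t)$ in $S^*\tX$, using parallel transport. This gives
\[
\tfrac d{dt}|U_1-U_2|\leq-2\varkappa|U_1-U_2|+CD(t).
\]

Let $t=d(x,z)$ be large and $d(z,z')\leq C$. Cut the four segments from $\{x,y\}$ to $\{z,z'\}$ at the sphere of radius $t/2$ about $x$. Two first halves with the same origin are $\OO(e^{-\varkappa t/2})$-close. Two segments with the same end, parametrized so as to arrive together, are $\OO(e^{-\varkappa s})$-close at time $s$. Integrating the differential inequality on each half, we find $\alpha'>0$ such that
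\[
\log\frac{\Theta(x,z)}{\Theta(y,z)}-\log\frac{\Theta(x,z')}{\Theta(y,z')}=\OO(e^{-\alpha't}).
\]
So the first term converges, uniformly and exponentially fast, as $z$ runs along the ray from $x$ to $\zeta$. The limit is bounded. It is H\"older because the rays to $\zeta$ and $\zeta'$ stay at bounded distance until time $(\zeta|\zeta')_x$.

On a large sphere about $x$, the radial projections of $\sigma_x$ and $\sigma_y$ have densities $1/\Theta(x,z)$ and $(1+o(1))/\Theta(y,z)$, up to a common constant. Letting the radius tend to infinity identifies the limit with $\log\rho_{xy}(\zeta)$.
\end{proof}

\subsection{A Poisson equation}
Let $\chi\geq0$ be smooth on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. On $\tX$ put $p(x,z)=\chi(d(x,z))/\int\chi(d(x,z'))dz'$, and define
\begin{gather*}
m(z,\zeta)=\int p(y,z)\rho_{zy}(\zeta)\,dy,\qquad
Eu(z,\zeta)=\frac1{m(z,\zeta)}\int p(y,z)\rho_{zy}(\zeta)u(y,\zeta)\,dy,\\
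Au(x,\zeta)=\int p(x,z)Eu(z,\zeta)\,dz .
\end{gather*}
These operators commute with deck transformations, so they act on functions on $S^*X$. The value $Au(x,\zeta)$ is an average of $u(y,\zeta)$ over $d(x,y)\leq2$. The density of this average is bounded, and it is positive near $y=x$. Unfolding and using $d\sigma_x=\rho_{zx}d\sigma_z$ gives
\[
\int Au\cdot w\,d\mu=\int m\,Eu\,Ew\,d\mu.
\]
Hence $A$ preserves $\mu$ and is a non-negative self-adjoint contraction of $L^2(\mu)$.

For a large $L$, to be fixed, let
\[
Pu=A\big((Au)\circ\Phi^{-L}\big),\qquad P^*u=A\big((Au)\circ\Phi^{L}\big).
\]
Let $C_1$ be the Lipschitz constant of $r$. Fix $0<\beta<\min(1/2,\alpha\varkappa/(2C_1))$ and put $V=e^{\beta r}$, which belongs to $L^2(\mu)$.

\begin{lem}\label{drift}
If $r(x)\geq L+5$, then $PV(x,\zeta)\leq Ce^{-\beta L}V(x)$, with $C$ independent of $L$.
\end{lem}

\begin{proof}
All the points involved lie in a cusp. There $r''=r'^2-1$ along unit speed geodesics, so $(e^{-r})''=e^{-r}$. Let $\psi$ be the angle at $y$ between $\nabla B_\zeta$ and $\nabla r$. Then
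\[
\frac{e^{-r(\pi\Phi^{-L}(y,\zeta))}}{e^{-r(y)}}=\cosh L-\cos\psi\sinh L\geq\tfrac14e^L|\nabla(B_\zeta-r)(y)|^2 .
\]
Since $AV\leq CV$, this gives
\[
PV(x,\zeta)\leq Ce^{-\beta L}V(x)\int_{d(x,y)\leq2}|\nabla(B_\zeta-r)(y)|^{-2\beta}dy .
\]
Take a totally geodesic hypersurface through $x$ tangent to $\nabla r$, and foliate the ball by the geodesics normal to it. Along them $-r''(s)=\cosh^{-2}s$. As $B_\zeta$ is convex, $(B_\zeta-r)'$ increases at a rate at least $\cosh^{-2}2$ for $|s|\leq2$. Since $2\beta<1$, the integral is bounded on each of these geodesics, and Fubini's theorem concludes the proof.
\end{proof}

\begin{lem}\label{poisson}
For $L$ large enough, every $a$ with $\|a\|_{\Lip}\leq1$ and $\bar a=0$ can be written $a=u-Pu$ with $|u|\leq C_LV$.
\end{lem}

\begin{proof}
Let $|u|_0=\sup|u|/V$, and let $[u]$ be the best constant in
\[
|u(x,\zeta)-u(x',\zeta')|\leq[u]\,V(x)\big(d(x,x')+d_x(\zeta,\zeta')\big)^\alpha,\qquad d(x,x')\leq1 .
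\]
Let $[u]'$ be the best constant when $x'=x$. The functions on $S^*X$ with $|u|_0+[u]<\infty$ form a Banach space $\mathcal B\subset L^2(\mu)$, in which $a$ has bounded norm.

The Lipschitz regularity of $p$ and Lemma \ref{rn} give
\begin{equation}\label{smoothing}
|Au|+|\nabla_xAu|\leq C|u|_0V,\qquad[Au]\leq C[u]'+C|u|_0,
\end{equation}
where $\nabla_x$ is taken at fixed $\zeta$. Let $d_x(\zeta,\zeta')\leq1/2$, and write $\Phi^{-L}(x,\zeta)=(y,\zeta)$ and $\Phi^{-L}(x,\zeta')=(y',\zeta')$. Then $d(y,y')\leq C_Ld_x(\zeta,\zeta')$ and $V(y)\leq e^{C_1\beta L}V(x)$. We compare $Au(y,\zeta)$ with $Au(y,\zeta')$ using \eqref{contract}, and $Au(y,\zeta')$ with $Au(y',\zeta')$ using the gradient bound. Pairs with $d_x(\zeta,\zeta')>1/2$ are controlled by $|u|_0$. We obtain
\[
[(Au)\circ\Phi^{-L}]'\leq Ce^{(C_1\beta-\alpha\varkappa/2)L}[u]+C_L|u|_0 .
\]
Now use \eqref{smoothing} again, and Lemma \ref{drift}. For $L$ large there is a compact set $\mathcal K\subset S^*X$ such that
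\[
[Pu]\leq\tfrac14[u]+C_L|u|_0,\qquad|Pu|_0\leq\tfrac14|u|_0+C\sup_{\mathcal K}|u| .
\]
For the equivalent norm $\|u\|=|u|_0+[u]/(4C_L)$, this gives $\|Pu\|\leq\frac12\|u\|+C\sup_{\mathcal K}|u|$. Thus
\[
\|u\|\leq2\|(I-sP)u\|+2C\sup_{\mathcal K}|u|,\qquad0\leq s\leq1 .
\]
The restriction $\mathcal B\to C^0(\mathcal K)$ is compact, so each $I-sP$ is semi-Fredholm. By homotopy, $I-P$ is Fredholm of index $0$.

Suppose that $Pu=u$. Then $\|Au\|_{L^2}=\|u\|_{L^2}$, so $Au=u$. Hence the mean square of $u(x,\zeta)-u(y,\zeta)$ against the kernel of $A$ vanishes. By continuity, $u$ depends only on $\zeta$. The iterates of a non-trivial deck transformation push all boundary points, with at most one exception, towards a single point. So $u$ is constant.

The range of $I-P$ therefore has codimension one. It consists of functions of mean zero, so it contains all of them. The open mapping theorem gives the bound on $u$.
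\end{proof}

\begin{proof}[Proof of Proposition \ref{classical}]
Fix $L$ so that Lemma \ref{poisson} holds and $PV\leq V/4+C$. Let $f=e^{\theta S_T}$, with $|\theta|\leq1$, and $Z(T)=\int f\,d\mu$.

Asymptotic geodesics converge exponentially after a time shift. So $|S_T(x,\zeta)-S_T(y,\zeta)|\leq C$ when $d(x,y)\leq L+4$, uniformly in $T$. As $P^*f(x,\zeta)$ is an average of such values $f(y,\zeta)$, we get $|P^*f-f|\leq C|\theta|f$. Therefore
\[
(1-C|\theta|)\int Vf\,d\mu\leq\int V\,P^*f\,d\mu=\int (PV)f\,d\mu\leq\frac14\int Vf\,d\mu+CZ .
\]
For small $\theta$ this shows that $\int Vf\,d\mu\leq CZ$.

The function $Hf=\theta(a\circ\Phi^T-a)f$ has integral zero, so $Z'(T)=\theta\int af\,d\mu$. Writing $a=u-Pu$, we find
\[
|Z'(T)|=|\theta|\,\Big|\int u\,(f-P^*f)\,d\mu\Big|\leq C\theta^2\int Vf\,d\mu\leq C\theta^2Z(T).
\]
Since $Z(0)=1$, the result follows.
\end{proof}

\section{Proof of Theorems \ref{ergodic} and \ref{gauss}}

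Both proofs start from the same inequality. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T\geq1$ and $a$ smooth and bounded, put $\chi_T=\chi(r/T)$ and
\[
S_T=\int_0^Ta\circ\Phi^t\,dt,\qquad b_T=-\chi_T\int_0^T(1-t/T)\,a\circ\Phi^t\,dt .
\]
An integration by parts in $t$ and the bound $|H\chi_T|\leq C/T$ give
\[
|a-\chi_TS_T/T-Hb_T|\leq C\|a\|_\infty\one_{r\geq T}.
\]
If $c\leq\lambda^d$, then \eqref{invariance} and Proposition \ref{upper} imply
\begin{equation}\label{basic}
\sum_{j\in W_\lambda}\Big|\mu_j(a)-\frac{\mu_j(\chi_TS_T)}T\Big|\leq C_{2T}\lambda^{d-1/2}\|b_T\|_{C^\ell}+C\|a\|_\infty(\lambda^de^{-T/3}+c).
\end{equation}
We also introduce the measure $\nu_\lambda=\lambda^{-d}\sum_{j\in W_\lambda}\mu_j$.

\begin{proof}[Proof of Theorem \ref{ergodic}]
Assume that $c=o(\lambda^d)$. By Proposition \ref{lower}, it is enough to show that
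\[
D(a):=\limsup_{\lambda\to\infty}\lambda^{-d}\sum_{j\in W_\lambda}|\mu_j(a)-\bar a|
\]
vanishes for any such choice of heights. If $f\geq0$ is bounded and continuous, then \eqref{density} and Proposition \ref{upper} give, for every $R\geq1$,
\[
\limsup_{\lambda\to\infty}\nu_\lambda(f)\leq C_{R+1}\bar f+Ce^{-R/3}\|f\|_\infty .
\]
So the left side tends to $0$ when $\bar f\to0$ with $\|f\|_\infty$ bounded. By approximation we may therefore assume that $a$ is smooth, and after subtracting a constant that $\bar a=0$. For fixed $T$, \eqref{basic} gives
\[
D(a)\leq\limsup_{\lambda\to\infty}\nu_\lambda(|S_T|/T)+C\|a\|_\infty e^{-T/3}.
\]
The functions $|S_T|/T$ are uniformly bounded, and by ergodicity they tend to $0$ in $L^1(\mu)$. Hence $D(a)=0$.

Conversely, suppose that $c/\lambda^d$ stays bounded below along a sequence $\lambda\to\infty$. Write $J=J(\lambda,\delta)$. Then $|J|=\OO(c)$, by Proposition \ref{upper}. By Proposition \ref{lower} there is $\eta>0$ such that, for every $R$, along the sequence,
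\[
\liminf\frac1{|J|}\sum_{j\in J}\|u_j\|^2_{L^2(r>R+1)}\geq\eta .
\]
Choose $R$ and a continuous $a$, supported in $\{r\leq R\}$, with $0\leq a\leq1$ and $\bar a\geq1-\eta/2$. The average of $\mu_j(a)$ over $J$ is at most $1-\eta+o(1)$. So $\liminf\Var(a,J)\geq\eta^2/4$ along the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
It suffices to prove \eqref{tail} for $W_\lambda$, for real $a$ and for $\eps\leq2$. Let $T=\eta\log\lambda$, where $\eta>0$ is a small constant. Since $|W_\lambda|\leq C(\lambda^d+c)$, the bound is trivial unless $c\leq\lambda^d$ and $\eps\geq T^{-1/2}$. We assume both.

We mollify $a$ at scale $e^{-T}$ on $S^*\tX$ and subtract the mean. This changes $\mu_j(a)-\bar a$ by $\OO(e^{-T})\leq\eps/2$. We must now count the $j$ with $|\mu_j(a)|\geq\eps/2$, where
\[
\bar a=0,\qquad\|a\|_{\Lip}\leq C,\qquad\|a\|_{C^\ell}\leq Ce^{\ell T}.
\]
The curvature has bounded derivatives. By Gronwall's lemma, $b_T$ and $e^{\theta S_T}$, for $|\theta|\leq1$, then have $C^\ell$ norms at most $Ce^{KT}$.

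For $\eta$ small, the right side of \eqref{basic} is thus at most $C(\lambda^de^{-T/3}+c)$. By Markov's inequality, the number of $j$ for which the summand in \eqref{basic} exceeds $\eps/4$ is at most
\[
C\lambda^dT^{1/2}e^{-T/3}+Cc/\eps\leq C\lambda^de^{-\eps^2T/16}+Cc/\eps .
\]

It remains to count the $j$ with $|\mu_j(\chi_TS_T)|\geq\eps T/4$. Take a partition of unity $(\psi_m)_{m\geq0}$ with uniformly bounded derivatives, such that $\psi_0$ is supported in $\{r\leq1\}$ and $\psi_m$ in $\{|r-m|\leq1\}$ for $m\geq1$. Let $m\leq2T+1$, and let $\eta$ and $\theta$ be small. Proposition \ref{upper}, then \eqref{density} with Proposition \ref{classical}, give
\[
\nu_\lambda(\psi_m)\leq Ce^{-m/3},\qquad\nu_\lambda(\psi_me^{\theta S_T})\leq Ce^{Km}e^{C\theta^2T}.
\]
Fix $p>3K+1$. For $p\theta$ small, H\"older's inequality gives
\[
\nu_\lambda(\psi_me^{\theta S_T})\leq\nu_\lambda(\psi_me^{p\theta S_T})^{1/p}\,\nu_\lambda(\psi_m)^{1-1/p}\leq Ce^{-m(p-1-3K)/(3p)}e^{Cp\theta^2T}.
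\]
This is summable in $m$, so $\nu_\lambda(\chi_Te^{\theta S_T})\leq Ce^{C\theta^2T}$. Each $\mu_j$ is a probability measure. Using convexity twice,
\[
e^{\theta\mu_j(\chi_TS_T)}\leq\mu_j(e^{\theta\chi_TS_T})\leq1+\mu_j(\chi_Te^{\theta S_T}).
\]
Hence $\sum_{j\in W_\lambda}e^{\theta\mu_j(\chi_TS_T)}\leq C\lambda^de^{C\theta^2T}$ for small $\theta$ of either sign. The number we seek is therefore at most $C\lambda^d\exp(C\theta^2T-|\theta|\eps T/4)$. Taking $|\theta|$ to be a small multiple of $\eps$ proves \eqref{tail}.

For \eqref{sparse}, define $\eps_0\geq0$ by $\lambda^{\gamma\eps_0^2}=\max(1,\lambda^d/|J|)$. Since $|\mu_j(a)-\bar a|\leq2$, integrating \eqref{tail} gives
\[
\Var(a,J)\leq\eps_0^2+\frac C{|J|}\int_{\eps_0}^\infty\eps\lambda^{d-\gamma\eps^2}d\eps+\frac{Cc}{|J|}\leq\eps_0^2+\frac C{\log\lambda}+\frac{Cc}{|J|}.
\]
Finally, \eqref{rate} follows from \eqref{sparse} and Proposition \ref{lower}.
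\end{proof}

\section{Failure of quantum unique ergodicity}

\subsection{A family of surfaces}\label{family}
Give the square torus $\mathbb C/(\Z+i\Z)$, punctured at $0$, its complete hyperbolic metric. The curve $\{\operatorname{Im}z=1/2\}$ is a closed geodesic, since it is fixed by the isometry $z\mapsto\bar z$. It has a collar $\{|s|<s_0\}$ with metric $ds^2+f_0(s)^2d\vartheta^2$, where $\vartheta\in\R/2\pi\Z$ and $f_0$ is a multiple of $\cosh$. The isometry $\iota(z)=-\bar z$ acts on the collar by $\vartheta\mapsto-\vartheta$, and it reflects each horocycle of the cusp.

Fix $0<s_1<s_0$. Choose a smooth, positive, even, convex function $f$ which equals $f_0$ for $|s|\geq s_1$ and is constant on an open interval $I\ni0$. Choose a non-zero $\phi\geq0$ in $C_c^\infty(I)$. For $t\in[0,1]$, let $X_t$ be the surface obtained by using on the collar the metric
\[
(1+t\phi(s))^2ds^2+f(s)^2d\vartheta^2 .
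\]
It has non-positive curvature, contains a flat cylinder, and admits the isometry $\iota$. Its geodesic flow is ergodic, by Proposition \ref{hopf} in the appendix.

Functions which are odd under $\iota$ have no zero mode. So the Laplacian of $X_t$ on odd functions has discrete spectrum $E_1(t)\leq E_2(t)\leq\cdots$, and its eigenfunctions are eigenfunctions of $\Delta_c$ for every $c$. The metrics are uniformly equivalent. The min-max principle and Proposition \ref{upper} therefore give
\begin{equation}\label{oddweyl}
|\{j:\min\nolimits_tE_j(t)\leq E\}|\leq CE\qquad\text{for }E\geq1 .
\end{equation}

\subsection{Proof of Theorem \ref{notque}}
We follow \cite{Ha}. Suppose, for a contradiction, that for every $t$ the lifts of any sequence of normalized odd eigenfunctions of $X_t$, with eigenvalues tending to infinity, converge to $\mu$.

By analytic perturbation theory \cite[Chapter VII]{Ka}, each $E_j$ is continuous and piecewise analytic. Put $w=\phi/(1+t\phi)$ and $\partial_\sigma=(1+t\phi)^{-1}\partial_s$. Differentiating the Rayleigh quotient gives, for almost every $t$ and for some normalized odd eigenfunction $u$ with eigenvalue $E_j(t)$,
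\[
E_j'(t)=\int_{X_t}w\big(|\nabla u|^2-E_j|u|^2-2|\partial_\sigma u|^2\big)=-2\int_{X_t}w|\partial_\sigma u|^2-\frac12\int_{X_t}(\Delta w)|u|^2 .
\]
In particular there is $C_0$ such that all the functions $E_j(t)-C_0t$ are non-increasing. By our assumption, for each $t$ we have $E_j^{-1}\int w|\partial_\sigma u|^2\to\bar w/2$ as $j\to\infty$, and $\bar w$ is bounded below uniformly in $t$. Hence there are $\eta>0$, $j_0$ and a set $\mathcal G\subset[0,1]$ of positive measure such that
\[
E_j'(t)\leq-\eta E_j(t)\qquad\text{for }t\in\mathcal G,\ j\geq j_0 .
\]

Fix a non-zero $\chi\in C_c^\infty(I)$. For $m\geq1$ let $v_m$ be the function $\chi(s)\sin(m\vartheta)$, normalized in $L^2(X_t)$, and let $\omega_m=m/f(0)$. Then $\|(\Delta-\omega_m^2)v_m\|\leq M$, with $M$ independent of $m$ and $t$. Let $n_m(t)$ be the number of $j$ with $|E_j(t)-\omega_m^2|\leq2M$.

Let $m$ be large and fix $j$. On the set of $t\in\mathcal G$ where $|E_j(t)-\omega_m^2|\leq2M$, the monotone function $E_j(t)-C_0t$ stays in an interval of length $4M+C_0$, and its derivative is at most $-\eta\omega_m^2/2$. So this set has measure $\OO(\omega_m^{-2})$. By \eqref{oddweyl}, $\int_{\mathcal G}n_m(t)\,dt\leq C$. Fatou's lemma gives a value of $t$ for which $n_m(t)$ is bounded along a subsequence.

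At least $3/4$ of the mass of $v_m$ lies in the span of these $n_m(t)$ eigenfunctions. So along the subsequence one of them, say $\psi_m$, satisfies $|\langle\psi_m,v_m\rangle|\geq\eta'>0$.

With $h=1/\omega_m$, the $v_m$ are microlocalized on the unit vectors tangent to the circles $s=\mathrm{const}$, $s\in\operatorname{supp}\chi$. This is a compact set of Liouville measure zero. Let $q\in C_c^\infty(T^*X_t)$ be real and equal to $1$ near it. Then
\[
\eta'\leq\|\Op_h(q)\psi_m\|+o(1)\longrightarrow\Big(\int_{S^*X_t}q^2\,d\mu\Big)^{1/2}.
\]
The right side can be made arbitrarily small. This contradiction proves the theorem. \qed

\appendix
\section{Ergodicity of the surfaces $X_t$}

For closed surfaces the following statement would be a case of Pesin's theorem \cite{Pe}. Since $X_t$ is not compact, we give the Hopf--Pesin argument.

\begin{prop}\label{hopf}
The geodesic flow of each surface $X=X_t$ of Section \ref{family} is ergodic.
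\end{prop}

From now on $t$ denotes time and $\mathsf K$ denotes the curvature. The universal cover $\tX$ is a Hadamard surface on which $\mathsf K$ and $\nabla\mathsf K$ are bounded. It is bi-Lipschitz to $\mathbb H^2$, so any two points of $\partial\tX$ are joined by a geodesic. Its horocycles are $C^2$, and their normal variations are given by the stable and unstable Jacobi fields \cite{HI}.

Fix $s_2\in(s_1,s_0)$ and let $G=X\setminus\{|s|\leq s_2\}$. Fix $\eps>0$ such that $\mathsf K=-1$ within distance $3\eps$ of $G$. Call a ray \emph{good} if the set of times which it spends in $G$ has positive lower density. Call a boundary point \emph{good} if a good ray ends there.

A geodesic which never meets $G$ has Clairaut constant $\pm\min f$, by convexity of $f$. These geodesics form a null set. By Birkhoff's theorem, almost every ray is therefore good.

Any ray asymptotic to a good ray converges to it after a time shift. Otherwise the region between the two would contain a strip of fixed width along the good ray. Its total curvature would be infinite, contradicting the Gauss--Bonnet formula.

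A \emph{front} is a circle of radius at least $1$ or a horocycle in $\tX$. Following the outward normal rays $\gamma_w$, $w\in\Sigma$, maps a front $\Sigma$ continuously, properly and monotonically onto $\partial\tX$, minus the centre in the case of a horocycle. Let $m_\Sigma$ be the image of arc length. Distinct normal rays do not converge, so a good point in the image has a single preimage.

\begin{lem}\label{fronts}
For any two fronts, $m_\Sigma$ is absolutely continuous with respect to $m_{\Sigma'}$ on the set of good points other than their centres.
\end{lem}

\begin{proof}
By the differentiation theorem for measures on the line, it suffices to find, at each such point $\zeta$, arcs $I_n\ni\zeta$ shrinking to $\zeta$ with $m_\Sigma(I_n)\leq Cm_{\Sigma'}(I_n)$. The constants may depend on $\zeta$.

Let $\gamma_0$ be a good ray ending at $\zeta$, and let $\gamma,\gamma'$ be the normal rays of $\Sigma,\Sigma'$ ending at $\zeta$. Fix $\eps'$ much smaller than $\eps$. Moving a front outwards multiplies its measure by a density which is locally bounded above and below. We may thus assume that the three rays start on an arc of length $\eps'$ of a horocycle centred at $\zeta$.

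Let $\tau(s,t)$ be the time spent in $G$ by $\gamma_0$ during $[s,t]$. For some $\eta>0$ the function $\tau(0,t)-\eta t$ tends to infinity. Choose $t_n\to\infty$ among its record times. Then $\tau(s,t_n)\geq\eta(t_n-s)$ for $0\leq s\leq t_n$.

Along a normal ray of a front, the expansion of arc length is $\mathcal J(t)=\exp\int_0^tU$, where $U'+U^2+\mathsf K=0$ and $0\leq U\leq C$. The contraction of a stable horocycle is described in the same way, with $-C\leq U\leq0$. If the ray stays within $3\eps$ of $\gamma_0$ during $[s,t]$, then in both cases
\begin{equation}\label{growth}
C\int_s^t|U|\geq\int_s^tU^2\geq\tau(s,t)-C .
\end{equation}
In particular there is $\delta>0$ such that $\int_0^tU\geq\delta t-C$ along $\gamma$ and $\gamma'$, and $d(\gamma(t),\gamma'(t))\leq Ce^{-\delta t}$.

Let $\mathcal J,U$ refer to $\gamma$, and let $\mathcal J_1$ refer to a normal ray of either front, at distance $D(s)$ from $\gamma(s)$. Subtracting the two Riccati equations gives
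\begin{equation}\label{distortion}
\Big|\log\frac{\mathcal J_1(t_n)}{\mathcal J(t_n)}\Big|\leq C+C\int_0^{t_n}\!\!\int_0^tD(s)\exp\Big(-\int_s^tU\Big)\,ds\,dt .
\end{equation}
First apply this to $\gamma'$, and split the inner integral at $s=\eta_1t$ with $\eta_1$ small. For $s\geq\eta_1t$ use $D(s)\leq Ce^{-\delta s}$. For $s\leq\eta_1t$ use $\int_s^tU\geq\delta t/2-C$. The double integral is bounded, so the expansions along $\gamma$ and $\gamma'$ at time $t_n$ are comparable.

Next let $A_n\subset\Sigma$ be the arc whose image at time $t_n$ extends for a length $\eps$ on each side of $\gamma(t_n)$. Lengths increase with time, so the rays from $A_n$ stay within $\eps$ of $\gamma$ until time $t_n$. By \eqref{growth} and the choice of $t_n$, they satisfy $D(s)\leq Ce^{-\delta(t_n-s)}$, after decreasing $\delta$. So \eqref{distortion} is bounded on $A_n$, and $|A_n|$ is comparable to $1/\mathcal J(t_n)$. Define $A_n'\subset\Sigma'$ in the same way, with $\eps'$ in place of $\eps$. Then $|A'_n|$ is comparable to $1/\mathcal J(t_n)$ as well, and it tends to $0$.

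Let $I_n$ be the set of endpoints of the rays from $A_n'$. Its preimage in $\Sigma$ is an arc which shrinks to $\gamma(0)$. Let $w$ lie in this arc, and let $w'\in A_n'$ have the same endpoint. For large $n$ we have $d(w,w')\leq2\eps'$. The distance between asymptotic rays does not increase, so $d(\gamma_w(t_n),\gamma(t_n))\leq4\eps'$. Fronts have uniformly bounded geodesic curvature. So, for $\eps'$ small, an arc of a front contained in a ball of radius $4\eps'$ has length at most $\eps$. The preimage of $I_n$ thus lies in $A_n$, and
\[
m_\Sigma(I_n)\leq|A_n|\leq C|A_n'|\leq Cm_{\Sigma'}(I_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{hopf}]
For almost every $x$, the visual measure $\sigma_x$ is carried by the good points. By Lemma \ref{fronts}, these $\sigma_x$ are all equivalent to one non-atomic measure $\sigma$. So $\mu$ is equivalent to $dx\,d\sigma(\zeta_-)$, where $\zeta_-$ is the backward endpoint.

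Let $a\in C_c(S^*X)$ be real. Rays with a common good endpoint converge. Hence the upper limit of the forward time averages of $a$ is a function $F_+(\zeta_+)$ of the forward endpoint whenever $\zeta_+$ is good. Define $F_-(\zeta_-)$ in the same way. By Birkhoff's theorem, almost every geodesic has two good endpoints and satisfies $F_+(\zeta_+)=F_-(\zeta_-)$.

By Fubini's theorem there is a point $\zeta_-$ such that this holds for the geodesic from $\zeta_-$ through almost every $x\in\tX$. Thus $F_+$ is constant $m_\Sigma$-almost everywhere, where $\Sigma$ is a horocycle centred at $\zeta_-$. By Lemma \ref{fronts}, $F_+$ is constant $\sigma$-almost everywhere. The time average of every $a\in C_c(S^*X)$ is therefore constant almost everywhere, and the flow is ergodic.
\end{proof}

\end{document}
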